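\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{corD}{Corollary D}
\newtheorem*{corE}{Corollary E}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\St}{\mathbb{S}_\tau}
\newcommand{\A}{\mathcal{A}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\tL}{\widetilde{\Lambda}}

\begin{document}

\title{Floer homology for arbitrary magnetic fields\\ and the sharp isoperimetric threshold}
\author{Claude}
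\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We compute the filtered Floer homology of every fibrewise convex superlinear Hamiltonian on a magnetic cotangent bundle, with no assumption on the magnetic form, the period or the free homotopy class. It is the homology of a pair of sublevel sets of the Lagrangian action. Hence the Floer homology equals loop space homology exactly when this action is bounded below. For electromagnetic Hamiltonians the threshold is given by an isoperimetric constant. We deduce that the linear growth hypothesis of Frauenfelder, Merry and Paternain is necessary and sufficient for contractible loops. For non-contractible loops we show by example that it is not sufficient, and we supply the correct condition.
\end{abstract}

\section{Introduction}

Let $M$ be a closed connected oriented manifold of dimension $n\ge2$ with a Riemannian metric $g$, and let $\sigma$ be a closed two-form on $M$. We equip $T^*M$ with the symplectic form
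\[
\omega_\sigma=d\lambda+\pi^*\sigma ,
\]
where $\lambda=p\,dq$ and $\pi:T^*M\to M$ is the projection. Put $\St=\R/\tau\Z$. A Hamiltonian $H:\St\times T^*M\to\R$ has the vector field $X_H$ given by $\omega_\sigma(X_H,\cdot)=-dH$. We fix a free homotopy class $\alpha$ and write $\Lambda$ for the space of smooth loops $\St\to M$ in this class. All homology groups have coefficients in $\Z_2$.

For $\sigma=0$ the Floer homology of a Hamiltonian of quadratic growth is $H_*(\Lambda)$, by work of Viterbo \cite{Vi}, Salamon and Weber \cite{SW}, and Abbondandolo and Schwarz \cite{AS}. The magnetic case was taken up by Frauenfelder, Merry and Paternain. Call $\alpha$ \textbf{$\sigma$-atoroidal} if $\sigma$ integrates to zero over every torus swept out by a closed path in $\Lambda$. Theorem A of \cite{FMP1} asserts the following.
\begin{quote}
$(*)$ Suppose that $H$ satisfies the Abbondandolo--Schwarz growth conditions (Definition \ref{def:AS}), and that $\sigma$ has a primitive of at most linear growth on the universal cover. Then there is $\delta_0(H,\sigma)>0$ such that, for $|\delta|\tau<\delta_0(H,\sigma)$ and every $\sigma$-atoroidal $\alpha$, the Floer homology of $(H,\delta\sigma)$ is defined and isomorphic to $H_*(\Lambda)$.
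\end{quote}
The same authors later treated non-resonant fields on flat tori \cite{FMP2}, and Gong \cite{Go} treated compactly supported Hamiltonians for small fields with a primitive of linear growth. Benedetti and Ritter \cite{BR} for surfaces, and Groman and Merry \cite{GM} in general, identified the symplectic cohomology of $(T^*M,\omega_\sigma)$ with twisted loop space homology. The theorem of \cite{GM} has no hypothesis on $\sigma$. However, as its authors point out, it does not see the action filtration, and it depends on the Hamiltonians growing only linearly.

In this paper we determine the filtered Floer homology of all convex superlinear Hamiltonians, for all $\sigma$, $\alpha$ and $\tau$. Fix a reference loop $q_\alpha\in\Lambda$, constant if $\alpha=0$. Let $\tL$ be the smallest covering space of $\Lambda$ on which
\[
\A_\sigma(q)=\int_{[0,1]\times\St}w^*\sigma,\qquad w\text{ a homotopy from }q_\alpha\text{ to }q,
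\]
is single valued. It is connected, and its deck group is a subgroup $\Gamma\subset\R$ which acts by adding constants to $\A_\sigma$. The class $\alpha$ is $\sigma$-atoroidal if and only if $\Gamma=0$. For a Lagrangian $L$ set
\[
\cS_{L,\sigma}:\tL\to\R,\qquad \cS_{L,\sigma}(q)=\int_0^\tau L(t,q,\dot q)\,dt+\A_\sigma(q).
\]

\begin{thmA}
Let $\sigma$, $\alpha$ and $\tau$ be arbitrary. Let $H$ be continuous, fibrewise convex and superlinear, with Fenchel dual $L$. Then for all real $a<b$ there are isomorphisms
\[
HF_*^{[a,b)}(H,\sigma)\cong H_*\big(\{\cS_{L,\sigma}<b\},\{\cS_{L,\sigma}<a\}\big),
\]
compatible with the maps induced by increasing $a$ and $b$. If $\cS_{L,\sigma}$ is bounded below, then $HF_*(H,\sigma)\cong H_*(\Lambda)$. Otherwise $HF_0(H,\sigma)=0$, so $HF_*(H,\sigma)\not\cong H_*(\Lambda)$.
\end{thmA}

We explain the terms in this statement. The periodic orbits of $H$ with action in $[a,b)$ need not form a compact set. We therefore define $HF^{[a,b)}_*(H,\sigma)$ as a direct limit over asymptotically linear Hamiltonians below $H$, in the manner of Groman \cite{Gr}, and we put
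\begin{equation}\label{eq:total}
HF_*(H,\sigma)=\varprojlim_{a\to-\infty}\ \varinjlim_{b\to\infty}HF_*^{[a,b)}(H,\sigma).
\end{equation}
Section \ref{sec:action} introduces a Palais--Smale condition (PS), under which the usual Floer complex, generated by the orbits of $H$ itself, is defined. By Proposition \ref{prop:cons}, this complex then computes the same groups. For atoroidal $\alpha$ and any superlinear $H$, convex or not, there is a canonical map
\[
\Psi_H:H_*(\Lambda)\to HF_*(H,\sigma).
\]

Our second result gives the range of field strengths for which $\Psi_H$ is an isomorphism. For a $\sigma$-atoroidal class $\alpha$, define the \textbf{isoperimetric constant}
\[
\iota_\alpha(\sigma)=\limsup_{q\in\Lambda,\ \ell(q)\to\infty}\frac{-\A_\sigma(q)}{\ell(q)^2}\in[0,\infty],
\]
where $\ell$ denotes length. If $H$ satisfies the Abbondandolo--Schwarz growth conditions, the numbers
\[
\kappa_-(H)=\liminf_{|p|\to\infty}\frac{\langle p,\nabla_pH\rangle-H}{|\nabla_pH|^2},\qquad
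\kappa_+(H)=\limsup_{|p|\to\infty}\frac{|p|^2}{4H}
\]
are positive and finite. We take $\delta>0$; for $\delta<0$, replace $\sigma$ by $-\sigma$.

\begin{thmB}
Let $\alpha$ be $\sigma$-atoroidal, and let $H$ satisfy the Abbondandolo--Schwarz growth conditions.
\begin{enumerate}
\item If $\delta\tau\,\iota_\alpha(\sigma)<\kappa_-(H)$, then $(H,\delta\sigma)$ satisfies \emph{(PS)}, and $\Psi_H:H_*(\Lambda)\to HF_*(H,\delta\sigma)$ is an isomorphism.
\item If $\delta\tau\,\iota_\alpha(\sigma)>\kappa_+(H)$, then $\Psi_H$ kills the class of a point.
\item Suppose that $H$ is fibrewise convex with dual $L$, and let $\delta_*=\sup\{\delta\ge0:\inf\cS_{L,\delta\sigma}>-\infty\}$. Then the conclusions of \emph{(1)} hold for $\delta<\delta_*$, and $HF_0(H,\delta\sigma)=0$ for $\delta>\delta_*$.
\end{enumerate}
For $H=\frac12|p-A(t,q)|^2+V(t,q)$ one has $\kappa_\pm=\frac12$, so $\delta_*=1/(2\tau\iota_\alpha(\sigma))$.
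\end{thmB}

\noindent\textbf{Remarks.}
\begin{enumerate}
\item For $\alpha=0$, the constant $\delta_0(H,\sigma,g)$ constructed in \cite{FMP1} is at most $\kappa_-/(4\iota_0)$. Indeed, in the notation used there, $\eta_1/\eta_2\le\kappa_-$ and $C_0\ge2\iota_0$.
\item If $\alpha$ is central in $\pi_1(M)$, concatenation with $q_\alpha^{\pm1}$ shows that $\iota_\alpha=\iota_0$. If $\sigma$ has a bounded primitive on the universal cover, then $\iota_\alpha=0$ for every $\alpha$. To see this, apply Stokes' theorem to the $k$-fold iterate of $w$ and let $k\to\infty$, as in \cite{Me1}. So Theorem B contains $(*)$ in these cases.
\item Let $\sigma$ be any closed two-form on a flat torus, and let $\bar Y$ be the skew matrix of the constant form cohomologous to it. Exact forms change $\A_\sigma$ by $O(\ell)$, so Wirtinger's inequality and round circles give $\iota_\alpha=\|\bar Y\|/4\pi$. For electromagnetic $H$ the threshold is therefore $\delta\tau\|\bar Y\|=2\pi$. For constant fields this is the first resonance of \cite{FMP2}.
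\item For non-convex $H$ we do not determine what happens between $\kappa_-$ and $\kappa_+$. Above the threshold we do not claim that (PS) holds.
\end{enumerate}

The dependence of $\iota_\alpha$ on $\alpha$ is essential. In fact $(*)$ does not hold as stated for non-contractible loops.

\begin{thmC}
In each of the following examples $M$ is a six-dimensional nilmanifold, and $\sigma$ has a primitive of linear growth on the universal cover.
\begin{enumerate}
\item There are $M$, $\sigma$, a $1$-periodic Hamiltonian $H=\frac12|p-A(t,q)|^2$ and $\sigma$-atoroidal classes $\alpha_k$, $k\ge1$, such that $(H,\frac{2\pi}k\sigma)$ has no $1$-periodic orbit in the class $\alpha_k$.
\item There are $M$, $\sigma$ and a $\sigma$-atoroidal class $\alpha$ with $\iota_\alpha(\pm\sigma)=\infty$.
\end{enumerate}
\end{thmC}

In (1) the Floer complex is zero for arbitrarily small $\delta$, so $\delta_0$ cannot be independent of $\alpha$. In (2), Theorem B shows that no $\delta\ne0$ works for the one class $\alpha$. The gap lies in the proof of the quadratic isoperimetric inequality in \cite[Section 2.1]{FMP1} (we refer to the arXiv version). That proof joins a given loop to $q_\alpha$ by a homotopy whose base point travels a distance at most $\operatorname{diam}M$. For non-central $\alpha$ such a homotopy need not exist.

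For contractible loops, on the other hand, the hypothesis of \cite{FMP1} is exactly the right one.

\begin{corD}
Let $\alpha=0$, let $\sigma$ be exact on the universal cover, and let $H$ satisfy the Abbondandolo--Schwarz growth conditions. Then $\Psi_H:H_*(\Lambda)\to HF_*(H,\delta\sigma)$ is an isomorphism for all small $|\delta|$ if and only if $\sigma$ has a primitive of at most linear growth on the universal cover. It is an isomorphism for all $\delta$ if and only if there is a primitive of sublinear growth.
\end{corD}

The existence result \cite[Corollary B]{FMP1} is nevertheless true, and it needs no growth hypothesis on $\sigma$.

\begin{corE}
Let $H$ be autonomous and satisfy the Abbondandolo--Schwarz growth conditions. Let $\sigma$ be any closed two-form and $\alpha$ a $\sigma$-atoroidal class. Then for all small $\tau>0$ there is a $\tau$-periodic orbit of $X_H$ in the class $\alpha$.
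\end{corE}

We comment briefly on the proofs. In \cite{FMP1} and \cite{GM} the magnetic form is deformed to zero, and this does not preserve the action filtration. We keep $\sigma$ fixed and use only monotone homotopies of Hamiltonians. A convex Hamiltonian of linear growth has a dual Lagrangian with a speed limit, and on loops of bounded length the growth of primitives plays no role. For such Hamiltonians we compare the two sides using the half-cylinders of Abbondandolo and Schwarz \cite{AS}, which Merry \cite{Me2} adapted to fields with a bounded primitive. We then let the speed limit tend to infinity. The finite-dimensional Morse theory needed for this is in the appendix.

\section{Constructing the Floer homology}

\subsection{Preliminaries}

We identify $TM$ with $T^*M$ using $g$. The Levi-Civita connection splits a vector $\xi\in TT^*M$ as $(\xi^h,\xi^v)$, and we put $|\xi|^2=|\xi^h|^2+|\xi^v|^2$. Define $Y$ by $\sigma(u,v)=\langle Yu,v\rangle$. Then
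\[
d\lambda(\xi,\zeta)=\langle\xi^v,\zeta^h\rangle-\langle\xi^h,\zeta^v\rangle,\qquad
X_H=(\nabla_pH,\,-\nabla_qH-Y\nabla_pH).
\]
As in \cite{FMP1}, we multiply $g$ by a large constant, so that $\|Y\|_\infty\le1/100$. This does not change the ratios $\kappa_\pm/\iota_\alpha$.

Let $J_g(\xi^h,\xi^v)=(-\xi^v,\xi^h)$. Let $\mathcal J$ be the contractible set of $t$-dependent almost complex structures $J_ge^B$, where $B$ is compactly supported, anticommutes with $J_g$, and has $\|B\|_\infty<1/10$. For $J\in\mathcal J$,
\begin{equation}\label{eq:tame}
\omega_\sigma(J\xi,\xi)\ge\tfrac12|\xi|^2,\qquad d\lambda(J\xi,\xi)\ge\tfrac12|\xi|^2,\qquad|J\xi|\le2|\xi| .
\end{equation}
The second inequality and Stokes' theorem exclude non-constant holomorphic spheres. They also exclude non-constant holomorphic discs with boundary on a fibre, because $\lambda$ vanishes on the fibres. So there is no bubbling, whatever $\sigma$ is.

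We will use smoothed minima and maxima. Given $\eta>0$, choose a smooth even convex function $\chi_\eta$ with $\chi_\eta(s)=|s|/2$ for $|s|\ge\eta$. Put
\[
\min\nolimits_\eta(x,y)=\tfrac12(x+y)-\chi_\eta(x-y),\qquad\max\nolimits_\eta(x,y)=\tfrac12(x+y)+\chi_\eta(x-y).
\]
Then $\min-\eta/2\le\min_\eta\le\min$ and $\max\le\max_\eta\le\max+\eta/2$. The partial derivatives of each function are non-negative and add up to $1$, and $\max_\eta$ is convex.

We write $\|\cdot\|$ for the norm of $L^2(\St)$. The letter $C$ denotes constants which may change from line to line.

\subsection{The action functional}\label{sec:action}

Loops $x=(q,p)$ in $T^*M$ are always taken together with a lift of $q$ to $\tL$. The action
\[
\A_H(x)=\int_0^\tau\big(\langle p,\dot q\rangle-H(t,x)\big)dt+\A_\sigma(q)
\]
has differential $d\A_H(x)\xi=\int\omega_\sigma(\xi,\dot x-X_H)\,dt$, so its critical points are the lifts of the $\tau$-periodic orbits in the class $\alpha$. We call $H$ \textbf{non-degenerate} if all these orbits are non-degenerate. With the abbreviation $H^\sharp=\langle p,\nabla_pH\rangle-H$ we have
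\begin{equation}\label{eq:sharp}
\A_H(x)=\int_0^\tau H^\sharp(t,x)\,dt+\int_0^\tau\langle p,\dot q-\nabla_pH\rangle\,dt+\A_\sigma(q).
\end{equation}

\begin{defn}\label{def:AS}
The \textbf{Abbondandolo--Schwarz growth conditions} are the following, for some $h_1,C>0$:
\begin{description}
\item[(H1)] $H^\sharp\ge h_1|p|^2-C$;
\item[(H2)] $|\nabla_qH|\le C(1+|p|^2)$ and $|\nabla_pH|\le C(1+|p|)$.
\end{description}
We also consider the condition
\begin{description}
\item[(PS)] for all $a<b$ there are $\varepsilon,R>0$ such that $\|p\|\le R$ for every loop with $a\le\A_H(x)\le b$ and $\|\dot x-X_H\|\le\varepsilon$.
\end{description}
We call $H$ \textbf{admissible} if it satisfies (H2) and (PS).
\end{defn}

Integrating along rays, (H1) and (H2) give $C^{-1}|p|^2-C\le H\le C(1+|p|^2)$. Condition (H2) gives $|X_H|\le C(1+|p|^2)$, and hence for every loop
\begin{equation}\label{eq:loop}
\max|p|\le\tau^{-1/2}\|p\|+\int_0^\tau|\nabla_tp|\,dt\le C\big(1+\|p\|^2+\|\dot x-X_H\|\big).
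\end{equation}
So an admissible non-degenerate $H$ has only finitely many critical points, modulo $\Gamma$, with action in a given bounded interval.

\begin{defn}
A smooth Hamiltonian $K$ is \textbf{asymptotically linear} with slope $\nu>0$ if $K=h(|p|)$ for large $|p|$, where $h'(r)\to\nu$ as $r\to\infty$, and $\tau\nu$ is not the length of a closed geodesic (iterates included).
\end{defn}

The excluded slopes form a set of measure zero.

\begin{lem}\label{lem:lin}
If $K$ is asymptotically linear, there are $\varepsilon,R>0$ such that $\|\dot x-X_K\|\le\varepsilon$ implies $\max|p|\le R$. In particular $K$ is admissible.
\end{lem}

\begin{proof}
Suppose that $\|\dot x_j-X_K\|\to0$ and $\max|p_j|\to\infty$. Since $X_K$ is bounded, so is $\|\nabla_tp_j\|$, and hence $\min|p_j|\to\infty$. Put $e_j=p_j/|p_j|$. Then $\|\nabla_te_j\|\to0$ and $\|\dot q_j-\nu e_j\|\to0$. A subsequence of $(q_j,e_j)$ converges uniformly to a $\tau$-periodic solution of $\dot q=\nu e$, $\nabla_te=0$ with $|e|=1$. This is a closed geodesic of length $\tau\nu$, a contradiction. Condition (H2) is clear.
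\end{proof}

An asymptotically linear Hamiltonian can therefore be made non-degenerate by an arbitrarily small compactly supported perturbation.

\subsection{The Floer equation}

Let $(H_s,J_s)$ be a homotopy which is independent of $s$ for $s\le0$ and for $s\ge1$. Assume that $\partial_sH_s\ge0$, that the $H_s$ satisfy (H2) uniformly, and that both ends satisfy (PS). Assume also that the $J_s\in\mathcal J$ equal $J_g$ outside a common compact set. Constant homotopies are allowed. For a solution $u=(q,p)$ of
\begin{equation}\label{eq:floer}
\partial_su+J_s(\partial_tu-X_{H_s})=0,
\end{equation}
the inequality \eqref{eq:tame} gives
\begin{equation}\label{eq:energy}
\frac d{ds}\A_{H_s}(u(s))\le-\tfrac12\|\partial_su(s)\|^2 .
\end{equation}

\begin{thm}[$L^\infty$ bounds]\label{thm:bound}
Let $u$ solve \eqref{eq:floer} on $\R\times\St$ or on $[0,\infty)\times\St$, with $a\le\A_{H_s}(u(s))\le b$ for all $s$. In the second case assume that $|\partial_tq(0,t)|\le\nu$. Then $u$ takes values in a compact set which depends only on $a,b,\nu$ and the homotopy.
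\end{thm}

The proof is in Section \ref{sec:bound}. It is uniform in compact families of homotopies, and under translating and concatenating them.

\subsection{Defining the Floer homology groups}

Theorem \ref{thm:bound} and the absence of bubbles reduce the construction to the standard one \cite{Sa,HS}. Let $H$ be admissible and non-degenerate. Let $CF^{[a,b)}_*(H)$ be the $\Z_2$-vector space with basis the critical points of $\A_H$ with value in $[a,b)$. It is graded by the Conley--Zehnder index $\mu$, computed in trivializations which preserve the vertical subbundle.

We normalize $\mu$ as in \cite{AS}, so that it equals the Morse index of the Lagrangian action when $\nabla_{pp}H>0$ (Duistermaat's theorem \cite{Du}). This also holds for $\sigma\ne0$. Indeed, $\sigma$ is exact near the graph of a loop in $\St\times M$, and a fibrewise translation reduces the statement to the case $\sigma=0$.

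Choose a generic $J\in\mathcal J$ which is $\omega_\sigma$-compatible near the orbits concerned. Counting solutions of \eqref{eq:floer} defines a differential. By compactness, each generator is joined to only finitely many others in the window. The homology $HF^{[a,b)}_*(H)$ does not depend on $J$. If $H_-\le H_+$, a monotone homotopy induces a continuation map $HF^{[a,b)}_*(H_-)\to HF^{[a,b)}_*(H_+)$. These maps are functorial and compatible with changes of window.

Now let $H$ be any continuous superlinear Hamiltonian. Let $\cK(H)$ be the set of non-degenerate asymptotically linear $K$ with $K<H$ everywhere, ordered pointwise. This set is directed. To dominate $K_1$ and $K_2$, take a smoothed maximum of $K_1$, $K_2$ and $\nu(1+|p|^2)^{1/2}-C$, with first $\nu$ and then $C$ large. Then add a small constant and perturb. We define
\[
HF^{[a,b)}_*(H,\sigma)=\varinjlim_{K\in\cK(H)}HF^{[a,b)}_*(K),
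\]
and we define $HF_*(H,\sigma)$ by \eqref{eq:total}.

\begin{prop}\label{prop:cons}
If $H$ is superlinear, admissible and non-degenerate, then the continuation maps induce an isomorphism $HF_*^{[a,b)}(H,\sigma)\to HF_*^{[a,b)}(H)$.
\end{prop}

\section{Proofs}

\subsection{The proof of Theorem \ref{thm:bound}}\label{sec:bound}

The first two steps follow \cite[Lemma 1.12]{AS}, with (PS) in place of (H1). The third uses an elliptic inequality for $|p|^2$. We write $X=X_{H_s}$.

\medskip\noindent\emph{Step 1: a bound on $\|p(s)\|$.} By \eqref{eq:energy}, $\int\|\partial_su\|^2ds\le E:=2(b-a)$. Let $\varepsilon,R$ be constants in (PS) for both ends. Call $s$ \textbf{good} if $s\notin(0,1)$ and $\|\partial_su(s)\|\le\varepsilon/2$. At a good time $\|\partial_tu-X\|\le\varepsilon$, so $\|p(s)\|\le R$. The remaining times have measure at most $T:=1+4E/\varepsilon^2$. Since $\big|\partial_s|p|\big|\le|\partial_su|$,
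\begin{equation}\label{eq:jump}
\big|\,\|p(s)\|-\|p(s')\|\,\big|\le(E|s-s'|)^{1/2}.
\end{equation}
Hence $\|p(s)\|\le R+\sqrt{ET}$ for all $s$.

\medskip\noindent\emph{Step 2: bounds in $L^r$.} Let $\Omega=I\times\St$, where $I$ is an interval of length $1$. By \eqref{eq:loop} and Step 1, $\max_t|p(s,t)|\le C(1+\|\partial_su(s)\|)$. Therefore
\[
\int_\Omega|p|^4\le\int_I\|p(s)\|^2\max_t|p(s,t)|^2\,ds\le C .
\]
As $|\partial_tu|\le2|\partial_su|+C(1+|p|^2)$, the function $|p|$ is bounded in $W^{1,2}(\Omega)$. So it is bounded in $L^r(\Omega)$ for every $r<\infty$, independently of $I$.

\medskip\noindent\emph{Step 3: the pointwise bound.} Put $f=\frac12|p|^2$ and $F=(\langle p,X^h\rangle,\langle p,X^v\rangle)$. In this step $\nabla f$ and $\operatorname{div}$ refer to the variables $(s,t)$. Choose $k$ such that $J_s=J_g$ where $f\ge k$. There \eqref{eq:floer} reads $\partial_sq=\nabla_tp-X^v$, $\nabla_sp=X^h-\partial_tq$. Hence
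\[
\nabla f-F=\big(-\lambda(\partial_tu),\lambda(\partial_su)\big),
\]
and
\[
\operatorname{div}(\nabla f-F)=-d\lambda(\partial_su,\partial_tu)=|\partial_su|^2-d\lambda(\partial_su,X)\ge-\tfrac14|X|^2 .
\]
Let $\chi$ be smooth and non-decreasing, equal to $0$ on $(-\infty,k]$ and to $1$ on $[k+1,\infty)$. Put $v=\int_k^f\chi$. On the whole domain we get
\[
\operatorname{div}\big(\nabla v-\chi(f)F\big)\ge-G,\qquad G:=\tfrac14|X|^2+\tfrac14\chi'(f)|F|^2 .
\]
By Step 2, $v$ and $G$ are bounded in $L^2(\Omega)$ and $F$ is bounded in $L^4(\Omega)$. We now apply the local maximum principle \cite[Theorem 8.17]{GT}. It says that a weak subsolution $v\ge0$ of $\Delta v=\operatorname{div}F_0-G_0$ on a disc is bounded on the concentric disc of half the radius by $C(\|v\|_{L^2}+\|F_0\|_{L^4}+\|G_0\|_{L^2})$. This bounds $v$, and hence $|p|$, on the cylinder.

On the half-cylinder, test against a compactly supported $\varphi\ge0$ which need not vanish at $s=0$. The additional boundary term is
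\[
\int_{s=0}\varphi\,\chi(f)\,\lambda(\partial_tu)\,dt\le\nu\int_{s=0}\varphi|p|\,dt=-\nu\iint\big(|p|\,\partial_s\varphi+\varphi\,\partial_s|p|\big).
\]
Thus $\iint(\nabla v-F_0)\cdot\nabla\varphi\le\iint G_0\varphi$, where $F_0=\chi(f)F-(\nu|p|,0)$ and $G_0=G+\nu|\partial_su|$. These terms obey the same bounds as before. The even extension of $v$ across $s=0$ is then a weak subsolution with reflected data, and the same theorem applies. \qed

\subsection{The proof of Proposition \ref{prop:cons}}

For $\eta>0$ put $H_\eta=H-\eta$. The complex $CF^{[a,b)}(H_\eta)$ is $CF^{[a-\tau\eta,b-\tau\eta)}(H)$, so $HF^{[a,b)}(H)=\varinjlim_{\eta\to0}HF^{[a,b)}(H_\eta)$. We prove the following claim.

\begin{quote}
If $K\in\cK(H_\eta)$, there are $K'\in\cK(H)$ with $K<K'\le H_\eta$ and a subcomplex $\mathcal C\subset CF^{[a,b)}(K')$ such that continuation maps $CF^{[a,b)}(K)$ into $\mathcal C$, and maps $\mathcal C$ isomorphically onto $CF^{[a,b)}(H_\eta)$.
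\end{quote}
The claim shows that every class of $HF^{[a,b)}(H_\eta)$ comes from some $K'$. It also shows that a class for $K$ which dies for $H_\eta$ already dies for $K'$. So it implies the proposition.

Let $\varepsilon,R$ be constants in (PS) for both $K$ and $H_\eta$ on $[a,b]$. Define $E$ and $T$ as in Step 1 above, and put $R'=R+\sqrt{ET}+1$. Take $\rho$ large. Choose $K'$ as in the claim, equal to $H_\eta$ on $\{|p|\le\rho\}$ and strictly smaller elsewhere. To do so, interpolate between $H_\eta$ and an element of $\cK(H_\eta)$ above $K$, and perturb generically in $\{|p|>\rho\}$.

Consider a loop with $\|p\|\le R'$ and $\|\dot x-X_{K'}\|\le\varepsilon$. At some time $|p|\le\tau^{-1/2}R'$. While $|p|\le\rho$ we may use (H2) for $H$, and the estimate \eqref{eq:loop} bounds $|p|$ by a constant independent of $\rho$ and $K'$. If $\rho$ exceeds this constant, the loop stays in $\{|p|<\rho\}$. By (PS) for $H_\eta$ we conclude that
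\begin{equation}\label{eq:gap}
a\le\A_{K'}(x)\le b,\quad\|\dot x-X_{K'}\|\le\varepsilon,\quad\|p\|\le R'\qquad\Longrightarrow\qquad\|p\|\le R .
\end{equation}
Let $\mathcal C$ be spanned by the generators of $CF^{[a,b)}(K')$ with $\|p\|\le R'$. By the same estimate, these are precisely the generators of $CF^{[a,b)}(H_\eta)$.

Let $u$ be either a Floer trajectory of $K'$ starting at a generator of $\mathcal C$, or a continuation trajectory from $K$ to $K'$, with action in the window. Suppose that $\|p(s)\|=R'$ for a first time $s$. At the last good time not exceeding $s$ we have $\|p\|\le R$, by \eqref{eq:gap} or by (PS) for $K$. This contradicts \eqref{eq:jump}. So $u$ ends at a generator of $\mathcal C$. Hence $\mathcal C$ is a subcomplex which contains the image of $CF^{[a,b)}(K)$.

Finally, choose the homotopy from $K'$ to $H_\eta$ to be constant on $\{|p|\le\rho\}$. Each generator $x$ of $\mathcal C$ gives a regular stationary solution. By \eqref{eq:energy}, every other solution starting at $x$ lowers the action. The drop is bounded away from zero, by compactness and because there are finitely many $x$ modulo $\Gamma$. So the map $\mathcal C\to CF^{[a,b)}(H_\eta)$ is the identity plus a nilpotent map. \qed

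\subsection{The proof of Theorem A}

A \textbf{convex model} is a non-degenerate asymptotically linear $K$ with $\nabla_{pp}K>0$ everywhere, and with $K=\nu|p|-\log|p|+\mathrm{const}$ for large $|p|$. Its Fenchel dual $L_K$ is smooth on $\{|v|<\nu\}$, and equals $-\log(\nu-|v|)+\mathrm{const}$ near $|v|=\nu$. Put
\[
\cX_K=\{q\in\tL:\max|\dot q|<\nu\},\qquad\cS_K=\cS_{L_K,\sigma}:\cX_K\to\R .
\]
Fenchel's inequality gives
\begin{equation}\label{eq:fenchel}
\A_K(q,p)\le\cS_K(q),
\end{equation}
with equality exactly when $p=\nabla_vL_K(t,q,\dot q)$. The two functionals have corresponding critical points, with the same values and indices, and we identify them.

\begin{lem}\label{lem:model}
Let $H$ be continuous, fibrewise convex and superlinear, with dual $L$. Then the convex models are cofinal in $\cK(H)$. Given $\nu_0,\eta>0$, one of them satisfies $L_K\le L+4\eta$ on $\{|v|\le\nu_0\}$.
\end{lem}

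\begin{proof}
Let $H'(t,q,p)=\min_{p'}\big(H(t,q,p')+\nu_0|p-p'|\big)$. This is the largest function below $H$ which is $\nu_0$-Lipschitz in $p$. It is convex, and its dual is $L$ on $\{|v|\le\nu_0\}$. Every element of $\cK(H)$ lies below $H'-4\eta$ for suitable $\nu_0$ and $\eta$. So both claims follow if we find a convex model with $H'-4\eta<K<H$.

Choose an allowed slope $\nu>\nu_0$. Put $r_0=2/\nu$ and $h(r)=\nu r-\log r-C$. For large $C$ we have $h(|p|)<H-2\eta$ on $\{|p|\ge r_0\}$ and $h(|p|)<H'-5\eta$ on $\{|p|=r_0\}$. Choose $r_1>r_0$ with $h(|p|)>H'$ on $\{|p|\ge r_1\}$. On $\{|p|\le r_1+1\}$ choose a smooth $K_1$ with $\nabla_{pp}K_1>0$ and $H'-3\eta<K_1<H'-2\eta$. It is obtained by mollifying in the fibres, patching with a partition of unity in $(t,q)$, and adding a small multiple of $|p|^2$.

Let $K$ equal $K_1$ for $|p|\le r_0$, $\max_\eta(K_1,h(|p|))$ for $r_0\le|p|\le r_1$, and $h(|p|)$ for $|p|\ge r_1$. A small compactly supported perturbation makes $K$ non-degenerate.
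\end{proof}

\begin{prop}\label{prop:theta}
For every convex model $K$ and all $a<b$ there is an isomorphism
\[
\Theta_K:H_*\big(\{\cS_K<b\},\{\cS_K<a\}\big)\to HF^{[a,b)}_*(K).
\]
It is compatible with changes of window. For convex models $K\le K'$ it takes the map induced by inclusion to the continuation map.
\end{prop}

\begin{proof}
\emph{The chain map.} Fix a generic $J$. Let $\Delta$ be a smooth simplex in $\cX_K$ and $y$ a critical point. Let $\cM(\Delta,y)$ be the set of pairs $(z,u)$, where $z$ is a point of the simplex and $u:[0,\infty)\times\St\to T^*M$ solves \eqref{eq:floer} for $K$ with
\[
\pi\circ u(0,\cdot)=\Delta(z),\qquad\lim_{s\to\infty}u(s,\cdot)=y .
\]
The fibres of $T^*M$ are Lagrangian for $\omega_\sigma$. In a vertical preserving trivialization the linearized problem is therefore that of \cite[Section 3]{AS}. It is Fredholm of index $\dim\Delta-\mu(y)$.

If the boundary loop is allowed to vary freely, the linearized operator is onto. Indeed, an element of the cokernel then vanishes at $s=0$, and so vanishes identically by unique continuation. Call $\Delta$ \textbf{regular} if these moduli spaces are regular for $\Delta$ and all its faces, and for all $y$. By the Sard--Smale theorem, a simplex with regular faces becomes regular after an arbitrarily small perturbation fixing its boundary. So regular simplices compute the homology of every open subset of $\cX_K$.

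By \eqref{eq:energy} and \eqref{eq:fenchel}, each $(z,u)\in\cM(\Delta,y)$ satisfies
\begin{equation}\label{eq:half}
\tfrac12\int_0^\infty\|\partial_su\|^2ds\le\A_K(u(0))-\A_K(y)\le\cS_K(\Delta(z))-\A_K(y).
\end{equation}
Theorem \ref{thm:bound} applies, and there are no sphere or disc bubbles. So the union of the spaces $\cM(\Delta,y)$ with $\A_K(y)\ge a$ is compact up to breaking at $s=\infty$, and only finitely many of them are non-empty. For a regular simplex in $\{\cS_K<b\}$ put
\[
\Theta_K(\Delta)=\sum_{\mu(y)=\dim\Delta,\ \A_K(y)\ge a}\#\cM(\Delta,y)\,y .
\]
By \eqref{eq:half} this lies in $CF^{[a,b)}(K)$, and it vanishes if $\Delta$ lies in $\{\cS_K<a\}$. The ends of the one-dimensional moduli spaces correspond to faces of $\Delta$ and to broken solutions. So $\Theta_K$ is a chain map. It commutes with the short exact sequences associated to $a<c<b$.

\medskip\noindent\emph{Naturality.} If $K\le K'$, then $\cX_K\subset\cX_{K'}$ and $\cS_{K'}\le\cS_K$. Take a monotone homotopy $K_s$ from $K$ to $K'$, and count half-cylinders for $K_{s-r}$ with a parameter $r\in[-1,\infty)$. The estimate \eqref{eq:half} persists, because $K_s\ge K$. At $r=-1$ we obtain $\Theta_{K'}$. As $r\to\infty$ we obtain $\Theta_K$ followed by continuation. So these two maps are chain homotopic.

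\medskip\noindent\emph{Bijectivity.} By the five lemma it suffices to treat windows with $b-a<\varepsilon_0$, for one $\varepsilon_0>0$. Let $D_x$ be the discs of Proposition \ref{prop:discs}. The classes of those with $\cS_K(x)\in[a,b)$ form a basis of the left-hand side.

There are finitely many critical points modulo $\Gamma$. By compactness we may therefore shrink $\varepsilon_0$ so that two things hold. First, every non-stationary Floer trajectory lowers the action by more than $\varepsilon_0$. Second, $\cM(D_x,y)$ is empty whenever $0<\cS_K(x)-\A_K(y)\le\varepsilon_0$. The first property makes the differential of $CF^{[a,b)}(K)$ vanish. If $\A_K(y)\ge\cS_K(x)$, then \eqref{eq:half} shows that $\cM(D_x,y)$ is empty unless $y=x$. It also shows that $\cM(D_x,x)$ consists of the stationary solution alone.

This solution is regular, by an argument from \cite{AS}. The index is zero, so we need only consider an element $\xi$ of the kernel. It decays as $s\to\infty$, and $\xi^h(0)$ is tangent to $D_x$. The linearized versions of \eqref{eq:energy} and \eqref{eq:fenchel} give
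\[
\int_0^\infty\|\partial_s\xi\|^2ds\le d^2\A_K(x)\big(\xi(0),\xi(0)\big)\le d^2\cS_K(x)\big(\xi^h(0),\xi^h(0)\big)\le0 .
\]
Hence $\xi=0$.

Regard $D_x$ as a simplex and perturb it slightly to make it regular. By compactness and the implicit function theorem, this does not change the counts in the window. Thus $\Theta_K[D_x]=x$, and $\Theta_K$ takes a basis to a basis.
\end{proof}

\begin{proof}[Proof of Theorem A]
Let $K$ run through the convex models in $\cK(H)$. We have $\cS_K\ge\cS_{L,\sigma}$. By Lemma \ref{lem:model}, the open sets $\{\cS_K<b\}$ form a directed family with union $\{\cS_{L,\sigma}<b\}$, and likewise for $a$. Singular homology commutes with such unions, so Proposition \ref{prop:theta} gives the first assertion. Consequently
\[
HF_*(H,\sigma)\cong\varprojlim_{a}H_*\big(\tL,\{\cS_{L,\sigma}<a\}\big).
\]
If $\cS_{L,\sigma}$ is bounded below, then $\Gamma=0$ and the right-hand side is $H_*(\Lambda)$. Otherwise every sublevel set is non-empty. Since $\tL$ is path connected, all the groups of degree zero then vanish.
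\end{proof}

\begin{rem}
The failure in degree zero does not depend on the order of the limits in \eqref{eq:total}. Suppose that $\cS=\cS_{L,\sigma}$ is unbounded below. Call a component of a sublevel set a \emph{well} if $\cS$ is bounded below on it. The group $\varprojlim_aH_0(\{\cS<b\},\{\cS<a\})$ consists of sums of wells of $\{\cS<b\}$ which are finite or whose infima tend to $-\infty$.

If for some $a$ and $b$ no well of $\{\cS<b\}$ meets $\{\cS<a\}$, then all these sums are finite for large $b$, and the limit over $b$ is zero. Otherwise choose inductively a point $q_j$ in a well of $\{\cS<j\}$, with $\cS(q_j)$ below $-j$ and below the infima of the earlier wells. At level $b$ the points $q_j$ with $j\ge b$ lie in distinct wells. Sums over disjoint infinite sets of indices then show that the limit is infinite dimensional. In neither case is it $\Z_2$.
\end{rem}

\subsection{The proof of Theorem B}

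Let $\alpha$ be $\sigma$-atoroidal. Then $\A_\sigma$ is bounded on loops of bounded length. This follows from the Arzel\`a--Ascoli theorem, because two $C^0$-close loops of bounded length bound a cylinder of bounded area.

We first define $\Psi_H$. Each $K\in\cK(H)$ has finitely many critical points. Let $HF_*(K)$ be the homology of the complex generated by all of them. Adding a constant to $K$ does not change this group, so $\varinjlim_{\cK(H)}HF_*(K)$ is the same for all superlinear $H$. For a convex model, $\cS_K$ is bounded below, and Proposition \ref{prop:theta} gives $HF_*(K)\cong H_*(\cX_K)$. The limit is therefore $H_*(\Lambda)$. The projections $HF_*(K)\to HF_*^{[a,\infty)}(K)$ now induce $\Psi_H$. If $H_-\le H$, then $\Psi_H$ factors through $\Psi_{H_-}$.

\begin{prop}\label{prop:sub}
Let $H$ satisfy \emph{(H1)} and \emph{(H2)}. Let $L$ be continuous and fibrewise convex, with $C^{-1}|v|^2-C\le L\le C(1+|v|^2)$ and
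\begin{equation}\label{eq:minor}
L(t,q,\nabla_pH)\le H^\sharp .
\end{equation}
Suppose that $0<\delta<\delta'$ and that $\cS_{L,\delta'\sigma}$ is bounded below. Then $(H,\delta\sigma)$ satisfies \emph{(PS)}, and $\Psi_H$ is an isomorphism.
\end{prop}

\begin{proof}
Put $\vartheta=\delta/\delta'$. Convexity and the quadratic bounds give
\[
|L(t,q,v)-L(t,q,v')|\le C(1+|v|+|v'|)\,|v-v'| .
\]
Let $x$ be a loop with $\|\dot x-X_H\|\le1$, so that $\|\dot q-\nabla_pH\|\le1$. By \eqref{eq:minor} and (H2),
\[
\int H^\sharp\,dt\ge\int L(t,q,\dot q)\,dt-C(1+\|p\|).
\]
In \eqref{eq:sharp} write $H^\sharp=(1-\vartheta)H^\sharp+\vartheta H^\sharp$. Apply (H1) to the first term and the last estimate to the second. This gives
\[
\A_H(x)\ge(1-\vartheta)h_1\|p\|^2+\vartheta\,\cS_{L,\delta'\sigma}(q)-C(1+\|p\|),
\]
which proves (PS).

Next, $\cS_{L,\delta\sigma}=\vartheta\cS_{L,\delta'\sigma}+(1-\vartheta)\cS_{L,0}$ is bounded below, say by $a_0$. We construct a cofinal subset of $\cK(H)$ all of whose critical values exceed $a_0-1$. On this subset $HF_*(K)=HF_*^{[a,\infty)}(K)$ for $a\le a_0-1$, so $\Psi_H$ is an isomorphism.

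Let $H_0$ be the Fenchel dual of $L$. By \eqref{eq:minor},
\[
H=\langle p,\nabla_pH\rangle-H^\sharp\le\langle p,\nabla_pH\rangle-L(t,q,\nabla_pH)\le H_0 .
\]
Given $K\in\cK(H)$, choose $\eta>0$ with $K+4\eta<H$. By Lemma \ref{lem:model} there is a convex model $K_0$ with $K+4\eta<K_0<H_0$. It satisfies
\[
K_0^\sharp=L_{K_0}(t,q,\nabla_pK_0)\ge L(t,q,\nabla_pK_0).
\]
Put $K'=\min_\eta(H-\eta,K_0)$. Then $K<K'<H$, and $K'=K_0$ outside a compact set. At each point there is $\beta\in[0,1]$ with
\[
\nabla_pK'=\beta\nabla_pH+(1-\beta)\nabla_pK_0,\qquad K'\le\beta H+(1-\beta)K_0 .
\]
Since $L$ is convex, it follows that
\begin{equation}\label{eq:min}
(K')^\sharp\ge\beta H^\sharp+(1-\beta)K_0^\sharp\ge L(t,q,\nabla_pK').
\end{equation}
By \eqref{eq:sharp}, every periodic orbit of $K'$ has action at least $\cS_{L,\delta\sigma}(q)\ge a_0$. A sufficiently small non-degenerate perturbation of $K'$ is as required.
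\end{proof}

\begin{proof}[Proof of Theorem B]
(1) Write $\iota=\iota_\alpha(\sigma)$. Choose $\kappa<\kappa_-(H)$, $\delta'>\delta$ and $\iota'>\iota$ with $\delta'\tau\iota'<\kappa$. For large $C$ the Lagrangian $L=\kappa|v|^2-C$ satisfies \eqref{eq:minor}. We have $\A_\sigma\ge-\iota'\ell^2-C$ and $\ell^2\le\tau\|\dot q\|^2$. Hence $\cS_{L,\delta'\sigma}$ is bounded below, and Proposition \ref{prop:sub} applies.

(2) Choose $\kappa$ with $\kappa_+(H)<\kappa<\delta\tau\iota$. Then $H\ge H_-:=|p|^2/4\kappa-C$, and the dual of $H_-$ is $L_-=\kappa|v|^2+C$. Take loops with $\ell\to\infty$ and $-\A_\sigma/\ell^2\to\iota$. Reparametrize them so that $\tau\|\dot q\|^2\le(\ell+1)^2$; this does not change $\A_\sigma$. Along these loops $\cS_{L_-,\delta\sigma}\to-\infty$. By Theorem A, $HF_0(H_-,\delta\sigma)=0$, and $\Psi_H$ factors through $\Psi_{H_-}$.

(3) The dual of $H$ satisfies the hypotheses on $L$ in Proposition \ref{prop:sub}, with equality in \eqref{eq:minor}. This treats $\delta<\delta_*$, and Theorem A treats $\delta>\delta_*$.
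\end{proof}

\subsection{The proof of Theorem C}

(1) Let $P$ be the principal $\R/\Z$-bundle over the torus $\T^4$, with coordinates $(x,y,u,v)$, which has a connection form $\eta$ with $d\eta=dx\wedge dy+du\wedge dv$. On the universal cover $\eta=dz+x\,dy+u\,dv$. Let $M=P\times\R/\Z$, with last coordinate $w$, and put
\[
g=dx^2+dy^2+du^2+dv^2+dw^2+\eta^2,\qquad\sigma=dw\wedge dy .
\]
The primitive $w\,dy$ has linear growth. Let $\alpha_k$ be a class which winds once in $x$, $k$ times in $w$, and not at all in $y,u,v$.

Consider a torus in $M$ with one generator in the class $\alpha_k$, and let the other generator wind $m$ times in $y$. The integral of $d\eta$ over this torus is $\pm m$, and it vanishes because $d\eta$ is exact. The integral of $\sigma$ is $\pm km=0$. So $\alpha_k$ is atoroidal.

Take $\tau=1$ and
\[
H=\tfrac12\big|p-\cos(2\pi t)\,du-\sin(2\pi t)\,dv\big|^2 .
\]
Put $\zeta=u+iv$. On the universal cover, the orbits of $(H,\delta\sigma)$ are the extremals of
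\[
\tfrac12\big(\dot x^2+\dot y^2+\dot w^2+|\dot\zeta|^2+(\dot z+x\dot y+u\dot v)^2\big)+\operatorname{Re}\big(e^{-2\pi it}\dot\zeta\big)+\delta w\dot y .
\]
The variables $z$ and $y$ are cyclic. Hence $c=\dot z+x\dot y+u\dot v$ and $\dot y+cx+\delta w$ are constant. Along a $1$-periodic orbit in the class $\alpha_k$, the function $\dot y$ is periodic, while $x$ increases by $1$ and $w$ by $k$. Therefore $c=-\delta k$, which is $-2\pi$ for $\delta=2\pi/k$. The equations for $u$ and $v$ combine to
\[
\ddot\zeta+ic\dot\zeta=-2\pi i\,e^{2\pi it}.
\]
For $c=-2\pi$ this says $\frac d{dt}(e^{-2\pi it}\dot\zeta)=-2\pi i$, so $\dot\zeta$ is not periodic. There is no such orbit.

\medskip
(2) Let $N$ be the integer Heisenberg three-manifold, with invariant forms $du$, $dv$ and $\psi=dz-u\,dv$. The form $\beta=du\wedge\psi$ is closed. It is integral, since its periods on the tori $\{u=0\}$ and $\{v=0\}$, which generate $H_2(N;\Z)$, are $0$ and $\pm1$. On the universal cover $\beta=d(u\psi+\frac12u^2dv)$.

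In the $(u,v)$-plane, run around $[0,R]^2$ anticlockwise and then around $[-R,0]\times[0,R]$ clockwise. The signed area is zero, so this curve lifts to a contractible loop $\gamma_R$ in $N$ tangent to $\ker\psi$. It has length $8R$, and $\A_\beta(\gamma_R)=\oint\frac12u^2dv=R^3$.

Let $M\to\T^2\times N$ be the circle bundle with a connection form $\eta$ such that $d\eta=dx\wedge dy+\beta$. Give $M$ the connection metric, and put $\sigma=dx\wedge dy$. The primitive $x\,dy$ has linear growth. Consider the loops in $M$ which wind once in $x$, not in $y$, and are contractible in $N$. They form a single free homotopy class $\alpha$, because conjugation by the $y$-circle multiplies such a loop by a generator of the fibre.

Since $\sigma=d\eta-\beta$ and $N$ is aspherical, $\alpha$ is atoroidal and
\[
\A_\sigma(q)=\int_q\eta-\A_\beta(q_N)+\mathrm{const},
\]
where $q_N$ is the projection of $q$ to $N$. The loop $(t/\tau,0,\gamma_R(\pm t))$ has a closed lift $q$ with $|\int_q\eta|\le1$ and $\ell(q)\le8R+2$. For these lifts $\A_\sigma=\mp R^3+O(1)$. Hence $\iota_\alpha(\pm\sigma)=\infty$. \qed

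\subsection{The proofs of Corollaries D and E}

Reversing loops shows that $\iota_0(\sigma)=\iota_0(-\sigma)$. So Corollary D follows from Theorem B and the next lemma. The lemma is a version, for a single form, of the duality between filling and cofilling due to Gromov and Sikorav, and the proof follows the method of \cite[Section 4]{Si}.

\begin{lem}
Let $\sigma$ be exact on the universal cover $\widetilde M$. Then $\iota_0(\sigma)<\infty$ if and only if there is a primitive $\theta$ with $|\theta_q|=O(d(o,q))$ at infinity, where $o\in\widetilde M$ is a base point. Likewise $\iota_0(\sigma)=0$ if and only if there is one with $|\theta_q|=o(d(o,q))$.
\end{lem}

\begin{proof}
A contractible loop has a lift starting within $\operatorname{diam}M$ of $o$. So Stokes' theorem gives both ``if'' statements.

Conversely, lift a smooth triangulation of $M$ to $\widetilde M$, with $o$ as a vertex. Let $r(v)$ be one plus the graph distance from $o$ to the vertex $v$. For an edge $e$, let $r(e)$ be the larger of the values at its ends. Write $|\gamma|$ for the number of edges of an edge loop $\gamma$, and put $\Phi(r)=\sup\{|\A_\sigma(\gamma)|/|\gamma|:0<|\gamma|\le r\}$. In the two cases $\Phi(r)$ is $O(r)$ and $o(r)$ respectively. We claim that
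\begin{equation}\label{eq:weight}
|\A_\sigma(\gamma)|\le12\sum_{e\in\gamma}\Phi(6r(e)).
\end{equation}

If $|\gamma|\le r(v)$ for some vertex $v$ of $\gamma$, then $r\ge|\gamma|/2$ along $\gamma$, and \eqref{eq:weight} is clear. Otherwise cut $\gamma$ into consecutive arcs, where the arc starting at $v_i$ has $m_i=\lceil r(v_i)/2\rceil$ edges; the last arc may be shorter. Joining the ends of an arc to $o$ by shortest edge paths gives a loop with at most $6m_i$ edges. It contributes at most $6m_i\Phi(6m_i)$ to $|\A_\sigma(\gamma)|$. The $m_i$ edges of $\gamma$ following $v_i$ all have $r(e)\ge m_i$, and each edge is counted in this way at most twice. This proves \eqref{eq:weight}.

Every real $1$-cycle is a positive combination of edge loops without cancellation. By \eqref{eq:weight} and the Hahn--Banach theorem, $\A_\sigma$ extends from cycles to a $1$-cochain $c_1$ with $|c_1(e)|\le12\Phi(6r(e))$. Its coboundary is the lift of the cocycle $c_2$ given by integrating $\sigma$ over triangles. Let $W$ be Whitney's map from cochains to smooth forms \cite[Chapter IV]{Wh}. It is local, commutes with the differentials, and inverts integration on cohomology. So $\sigma=W(c_2)+d\theta_1$ on $M$, and $W(c_1)+\theta_1$ is a primitive on $\widetilde M$ with the required growth.
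\end{proof}

\begin{proof}[Proof of Corollary E]
Put $H_\tau(q,p)=\tau^2H(q,p/\tau)$. The $\tau$-periodic orbits of $(H,\sigma)$ correspond to the $1$-periodic orbits of $(H_\tau,\tau\sigma)$, so we work with period $1$. For $\tau\le1$, the Hamiltonians $H_\tau$ satisfy (H1), (H2) and the two quadratic bounds with uniform constants. Fix $C_1\ge1$ with $H_\tau+1\le C_1(1+|p|^2)$.

For large $R$, let $K_0$ be a convex, radial, asymptotically linear function equal to $C_1(1+|p|^2)$ on $\{|p|\le R\}$. Put $K=\min_1(H_\tau,K_0)$. Then $K=H_\tau$ on $\{|p|\le R\}$, and $K=K_0$ outside a compact set depending only on $R$. The function $K_0^\sharp$ is non-decreasing in $|p|$. So the first inequality in \eqref{eq:min} gives
\begin{equation}\label{eq:E}
K^\sharp\ge C^{-1}\min(|p|,R)^2-C,
\end{equation}
with $C$ independent of $R$ and $\tau$.

Fix a function $K_-$ which has the form of a convex model, with slope greater than $\max|\dot q_\alpha|$. After subtracting a constant, we have $K_-+2\le K$ for all $\tau\le1$ and all large $R$. Put $b=\int L_{K_-}(t,q_\alpha,\dot q_\alpha)\,dt+1$, which is independent of $R$ and $\tau$. Perturb $K_-$ and $K$ slightly to make them non-degenerate, and choose a convex model $K_+$ above $K$. For very negative $a$, Proposition \ref{prop:theta} shows that the composition
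\[
HF_0^{[a,b)}(K_-)\to HF_0^{[a,b)}(K)\to HF_0^{[a,b)}(K_+)
\]
is non-zero on the class of the point $q_\alpha$. Letting the perturbation tend to zero, we obtain a periodic orbit $x$ of $K$ with $\A_K(x)\le b$.

The length of $q=\pi\circ x$ is bounded in terms of $R$. So for $\tau$ small, depending on $R$, we have $|\A_{\tau\sigma}(q)|\le1$. Then \eqref{eq:sharp} and \eqref{eq:E} give $\int\min(|p|,R)^2dt\le B$, with $B$ independent of $R$. Where $|p|\le R$ we have $|\nabla_tp|\le C(1+|p|^2)$. Hence $\min(|p|,R)\le\sqrt B+C(1+B)$ at all times. If $R$ was chosen larger than this number, then $x$ lies in $\{|p|<R\}$ and is an orbit of $H_\tau$.
\end{proof}

\appendix
\section{The Lagrangian framework}

Let $K$ be a convex model of slope $\nu$. We use the classical reduction to broken extremals \cite[\S16]{Mi}. The point which needs care is that the estimates are uniform as the speed approaches $\nu$.

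\begin{lem}\label{lem:short}
There is $T_0>0$ with the following property. If $0<t_1-t_0\le T_0$ and $d(q_0,q_1)<\nu(t_1-t_0)$, there is exactly one extremal from $(t_0,q_0)$ to $(t_1,q_1)$. It depends smoothly on its end points. It minimizes the action among Lipschitz paths with the same end points and $\operatorname{ess\,sup}|\dot q|<\nu$.
\end{lem}

\begin{proof}
Take $\nu T_0$ smaller than the injectivity radius. All the paths in question then lie in a ball on which $\sigma$ has a primitive, and we use this primitive to define their action. Since $X_K$ is bounded, $|p|$ changes by a bounded amount along an extremal of duration at most $T_0$.

We first exclude conjugate points. For extremals with bounded momentum, the second variation with fixed ends is at least $C^{-1}\int|\nabla_t\xi|^2-C\int|\xi|^2$. An extremal with large momentum has constant $|p|=r$ and constant speed $v=\nu-1/r$. Its second variation is
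\[
\int\Big(r^2|(\nabla_t\xi)^\parallel|^2+\frac rv\big(|(\nabla_t\xi)^\perp|^2-\langle R(\xi,\dot q)\dot q,\xi\rangle\big)+O\big(|\xi|^2+|\xi||\nabla_t\xi|\big)\Big)dt,
\]
where the components are taken relative to $\dot q$ and the last term comes from $\sigma$. This is at least $r\big(C^{-1}\int|\nabla_t\xi|^2-C\int|\xi|^2\big)$. By the Poincar\'e inequality, both lower bounds are positive for $\xi\neq0$ once $T_0$ is small, uniformly in $r$.

So the map taking the initial momentum to the end point is a local diffeomorphism from $T^*_{q_0}M$ to the open ball of radius $\nu(t_1-t_0)$ about $q_0$. As $r\to\infty$, the speed of the extremal tends to $\nu$ and its geodesic curvature is $O(1/r)$. Hence $d(q_0,q_1)/(t_1-t_0)\to\nu$, uniformly in $t_1-t_0\le T_0$. The map is therefore proper. It is a covering of a ball, and so a diffeomorphism.

The extremals from $(t_0,q_0)$ thus form a field which covers the cone $\{d(q_0,q)<\nu(t-t_0)\}$. Their momenta are bounded on each smaller cone $\{d(q_0,q)\le\nu'(t-t_0)\}$ with $\nu'<\nu$. Every competing path stays in such a smaller cone, so the Weierstrass sufficiency theorem gives minimality.
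\end{proof}

\begin{prop}\label{prop:discs}
There are $\varepsilon_0>0$ and a $\Gamma$-invariant family of smooth discs $D_x\subset\cX_K$, one for each critical point $x$ of $\cS_K$, with the following properties.
\begin{enumerate}
\item The disc $D_x$ has dimension $\mu(x)$. The function $\cS_K|_{D_x}$ has a unique maximum, which is non-degenerate and lies at the centre $x$. On $\partial D_x$ we have $\cS_K<\cS_K(x)-\varepsilon_0$.
\item If $b-a<\varepsilon_0$, the classes $[D_x]$ with $a\le\cS_K(x)<b$ form a basis of $H_*(\{\cS_K<b\},\{\cS_K<a\})$.
\end{enumerate}
\end{prop}

\begin{proof}
\emph{Reduction to finite dimensions.} Choose $m$ with $\tau/m\le T_0$. Let $\cB$ be the space of closed broken extremals in the class $\alpha$ with breaks at the times $t_i=i\tau/m$, lifted to the $\Gamma$-cover. By Lemma \ref{lem:short}, $\cB/\Gamma$ is a union of components of the open set $\{d(q_i,q_{i+1})<\nu\tau/m\}\subset M^m$. The action restricts to a smooth function $f$ on $\cB$, and $df$ is given by the jumps of the momentum at the times $t_i$. So $f$ has the same critical points as $\cS_K$. They are non-degenerate and have the same indices, because the second variation is positive on fields which vanish at all the $t_i$.

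Both $\cX_K$ and $\cB$ lie in the space of lifted Lipschitz loops with $\operatorname{ess\,sup}|\dot q|<\nu$. In this space we use singular simplices which are $W^{1,2}$-continuous and have speed uniformly below $\nu$. The action is continuous on such simplices. Both inclusions induce isomorphisms on the homology of all open sublevel sets. For $\cX_K$ this follows by mollifying. For $\cB$ it follows from the usual deformation, which replaces a growing initial part of each segment by the minimizer with the same ends. By Lemma \ref{lem:short} and its proof, this deformation does not increase the action and keeps the speed uniformly below $\nu$.

\medskip\noindent\emph{The gradient flow.} Suppose that $df\to0$ along a sequence in $\cB$. Then the jumps are bounded, so the total variation of $p$ is bounded. If the momenta were unbounded, the proof of Lemma \ref{lem:lin} would produce a closed geodesic of length $\tau\nu$. So a subsequence converges modulo $\Gamma$ to a critical point.

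Moreover $f\to+\infty$ along any path of finite length which tends to the boundary of $\cB$. Indeed, the average speed of some segment tends to $\nu$. Since $L_K\ge-\log(\nu-|v|)-C$, Jensen's inequality shows that $\int L_K\to\infty$. Meanwhile $\A_\sigma$ stays bounded, because it differs by a bounded amount from its value on the broken geodesic with the same vertices.

Choose disjoint $\Gamma$-invariant Morse charts $\{|z_\pm|\le\rho\}$, in which $f=f(x)+|z_+|^2-|z_-|^2$. Modify the product metric near them so that it is Euclidean in the charts. The negative gradient flow, normalized to have bounded speed, is complete in forward time. Each flow line either has $f\to-\infty$ or converges to a critical point.

\medskip\noindent\emph{Short windows.} Let $b-a<\varepsilon_0\le3\rho^2/4$. For $a\le f(x)<b$ put
\[
W_x=\{|z_+|<\rho/2,\ |z_-|<\rho,\ f<b\},\qquad U=\{f<a\}\cup\bigcup_xW_x .
\]
A flow line can leave $W_x$ only through $|z_-|=\rho$, where $f<a$. So $U$ is open and forward invariant. Every flow line in $\{f<b\}$ enters $U$, and hence $U\subset\{f<b\}$ induces an isomorphism in homology. By excision,
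\[
H_*(\{f<b\},\{f<a\})\cong\bigoplus_xH_*\big(W_x,W_x\cap\{f<a\}\big).
\]
Contracting $z_+$ to $0$ shows that the summand of $x$ is $\Z_2$, in degree $\mu(x)$.

Let $D_x$ be the exponential image of a small ball in a maximal negative subspace of $d^2\cS_K(x)$ consisting of smooth fields. Then (1) holds after shrinking $\varepsilon_0$. The deformation into $\cB$ takes $D_x$ to a smooth disc centred at $x$, and it does not increase the action. So $f$ has a non-degenerate maximum at the centre of this disc. If $D_x$ is small, the disc lies in $W_x$ and projects diffeomorphically onto a neighbourhood of $0$ in the $z_-$-space. It therefore represents the generator of the summand of $x$, which proves (2).
\end{proof}

\end{document}
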